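\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\iso}{\cong}
\newcommand{\arr}{\rightarrow}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcF}{\mathcal{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Perf}{Perf}
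\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tp}{top}

\begin{document}

\title{The derived equivalence problem for Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Richmond and Slofstra proved that Cartan equivalence classifies the Schubert
varieties in full flag varieties of Kac-Moody type up to isomorphism. We show
that it also classifies them up to derived equivalence, and up to isomorphism
of anticanonical models, with no assumption on the singularities or on the
canonical class. In partial flag varieties, we show that the derived category
determines a Schubert variety, among all Schubert varieties, up to finitely
many possibilities. It determines the variety uniquely when the parabolic
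subgroup is the smallest or the largest one allowed by the Weyl group element,
and uniqueness can fail one step away from either extreme.
\end{abstract}
\maketitle

\section{Introduction}

Schubert varieties are the closures of Borel orbits in the flag varieties of
Kac-Moody groups. They are projective varieties, usually singular, and each of
them is specified by a Cartan matrix, a parabolic subgroup, and an element of
the Weyl group. Since very different data can produce the same variety, one
would like to know which invariants tell Schubert varieties apart.

The isomorphism problem for Schubert varieties goes back to Develin, Martin, and
Reiner \cite{DMR}. Richmond and Slofstra \cite{RS} solved it in full flag
varieties of every Kac-Moody type, and several classes in partial flag varieties
have been treated since \cite{TX,RTX,Chen}. In this paper we replace isomorphism
by the weaker relation of derived equivalence. Bondal and Orlov \cite{BO01}
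showed that a smooth projective variety with ample or anti-ample canonical
bundle is determined by its derived category. Their theorem has been extended to
Gorenstein varieties \cite{Ballard,SS}, and there is a version for
Cohen-Macaulay curves \cite{Spence}. For smooth varieties with big
anticanonical bundle, Kawamata \cite{Kawamata} showed that derived equivalence
implies $K$-equivalence. These results do not settle the question for Schubert
varieties, which need not be Fano or even $\Q$-Gorenstein (see \cite{LRY} for a
study of their anticanonical divisors), and which can admit flops. We give a
complete answer for full flag varieties.

We work over $\C$, and all varieties are irreducible and reduced. Two projective
varieties $X$ and $X'$ are \textbf{derived equivalent} if there is a $\C$-linear
exact equivalence $D^b(X)\arr D^b(X')$ of bounded derived categories of coherent
sheaves. As we recall in Section \ref{S:derived}, it is the same to ask for such
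an equivalence $\Perf(X)\arr\Perf(X')$ of perfect complexes. The
\textbf{anticanonical ring} and \textbf{anticanonical model} of a normal
projective variety $X$ are
\[
R(X):=\bigoplus_{m\geq 0}H^0(X,\mcO_X(-mK_X))\qquad\text{and}\qquad Y(X):=\Proj R(X).
\]

Our notation for Schubert varieties is that of \cite{RS}. Let $A=[A_{st}]$ be a
generalized Cartan matrix indexed by a finite set $S$, and let $W(A)$ be its Weyl
group, with length function $\ell$ and Bruhat order $\leq$. For $w\in W(A)$, put
\[
S(w):=\{s\in S: s\leq w\}\qquad\text{and}\qquad D_R(w):=\{s\in S: ws<w\}.
\]
We write $X(w,A)$ for the Schubert variety of $w$ in the full flag variety, and
$X^J(w,A)$ for its image in the partial flag variety $\mcX^J$ attached to
$J\subseteq S$. To avoid trivialities, we assume that $\ell(w)\geq 1$.

\begin{example}\label{Ex:hirzebruch}
For $s\neq t$, the variety $X(st,A)$ is the Hirzebruch surface $\Sigma_k$ with
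$k=-A_{st}$. It is Fano only for $k\leq 1$. For $k\geq 2$, its anticanonical model
is the weighted projective plane $\mbP(1,1,k)$. Thus a Schubert divisor is lost in
passing to the anticanonical model, but the integer $k$ can still be recovered.
\end{example}

\begin{defn}[\cite{RS}]\label{D:cartan}
The pairs $(w,A)$ and $(w',A')$ are \textbf{Cartan equivalent} if some bijection
$\sigma:S(w)\arr S(w')$ carries a reduced word of $w$ to a reduced word of $w'$,
and satisfies $A_{st}=A'_{\sigma(s)\sigma(t)}$ whenever $s\neq t$ and $st\leq w$.
\end{defn}

Our main result is the following.

\begin{thm}\label{T:main}
Let $X=X(w,A)$ and $X'=X(w',A')$ be Schubert varieties in full flag varieties of
arbitrary Kac-Moody types. The following are equivalent.
\begin{enumerate}
\item $(w,A)$ and $(w',A')$ are Cartan equivalent.
\item $X$ and $X'$ are isomorphic.
\item $X$ and $X'$ are derived equivalent.
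\item The smooth loci of $X$ and $X'$ are isomorphic.
\item The anticanonical models $Y(X)$ and $Y(X')$ are isomorphic.
\end{enumerate}
Moreover, every isomorphism as in (4) or (5) is induced by a unique isomorphism
$X\arr X'$.
\end{thm}

The equivalence of (1) and (2) is part of the main theorem of \cite{RS}, and we
use it. What is new is that each of (3), (4), and (5) implies them. The derived
category in (3) cannot be replaced by the Grothendieck group with its Euler form,
because $\Sigma_0$ and $\Sigma_2$ are deformation equivalent.

We next turn to partial flag varieties. Set $J(w):=S(w)\setminus D_R(w)$. In the
notation $X^J(w,A)$ we may take $w$ to be minimal in its coset, and we may replace
$J$ by $J\cap S(w)$. So from now on we assume that
\[
\emptyset\subseteq J\subseteq J(w).
\]
For fixed $(w,A)$ these varieties are all birational. The largest is $X(w,A)$,
and we write $X^{\min}(w,A):=X^{J(w)}(w,A)$ for the smallest.

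\begin{thm}\label{T:partial}
Suppose that $X=X^J(w,A)$ and $X'=X^{J'}(w',A')$ are derived equivalent.
\begin{enumerate}[(a)]
\item If $J=\emptyset$, then $J'=\emptyset$, the pairs $(w,A)$ and $(w',A')$ are
Cartan equivalent, and $X\iso X'$.
\item If $J=J(w)$, then $X\iso X'$.
\item For every $J$ we have $X^{\min}(w,A)\iso X^{\min}(w',A')$, and for a given
$X$ there are only finitely many possibilities for $X'$ up to isomorphism.
\end{enumerate}
\end{thm}

One might hope that derived equivalent Schubert varieties are always isomorphic.
This is false. In Example \ref{Ex:partial} we give smooth counterexamples of type
$A_4$, one with $|J|=1$ and one with $|J(w)\setminus J|=1$.

Part (b) is a special case of a reconstruction theorem in which $X'$ is an
arbitrary projective variety. For $s\in S(w)\setminus J$, let $C_s\iso\mbP^1$
denote the Schubert curve of $s$ in $X=X^J(w,A)$, and let $\omega_X$ be the
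canonical sheaf.

\begin{defn}\label{D:Ktrivial}
The curve $C_s$ is \textbf{$K$-trivial} if the quotient of $\omega_X|_{C_s}$ by its
torsion subsheaf is a trivial vector bundle.
\end{defn}

If $X$ is Gorenstein, this means that $K_X\cdot C_s=0$. In general, the bundle in
the definition may have rank larger than one.

\begin{thm}\label{T:reconstruct}
Suppose that no Schubert curve of $X=X^J(w,A)$ is $K$-trivial. Let $X'$ be a
projective variety, and let $\Phi:\Perf(X)\arr\Perf(X')$ be a $\C$-linear exact
equivalence. Then $\Phi\iso L\otimes g^*(-)[k]$ for an isomorphism $g:X'\arr X$, a
line bundle $L$, and an integer $k$. The hypothesis on $X$ always holds when
$J=J(w)$.
\end{thm}

For $J$ strictly between $\emptyset$ and $J(w)$, we do not decide which of the
finitely many candidates in Theorem \ref{T:partial}(c) really occur.

\begin{question}
Is there a combinatorial criterion for derived equivalence of Schubert varieties
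in partial flag varieties that contain $K$-trivial Schubert curves?
\end{question}

The proof of Theorem \ref{T:main} starts from the well-known fact that
$-K_{X(w,A)}$ is the sum of an ample class $\rho$ and the reduced boundary of the
open cell. We show that the anticanonical ring determines the open cell up to
automorphisms, and that a rounding argument then recovers the sections of $\rho$.
For Theorem \ref{T:reconstruct}, we use the Borel subgroup to degenerate curves in
the support of a Fourier-Mukai kernel to Schubert curves.

\subsection{Examples and applications}\label{SS:examples}
By Theorem \ref{T:main}, each classification up to isomorphism in \cite{RS} is also
a classification of derived categories.

\begin{example}
The $24$ Schubert varieties in the full flag variety of type $A_3$ (counting the
point) fall into $14$ isomorphism classes \cite{RS}, so they have $14$ different
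derived categories. For instance, $X(s_2s_1s_3,A_3)$ and $X(s_1s_3s_2,A_3)$ are not
derived equivalent, although both are smooth toric threefolds with the same Betti
numbers.
\end{example}

The theorem also restricts the birational maps between Schubert varieties.

\begin{cor}\label{C:crepant}
Let $X$ and $X'$ be Schubert varieties in full flag varieties. Then
$\Aut(X)=\Aut(Y(X))$. A birational map $X\dashrightarrow X'$ is an isomorphism if it
is an isomorphism in codimension one, or if $X$ and $X'$ are $\Q$-Gorenstein and
the map is crepant.
\end{cor}
\begin{proof}
A birational map of either kind identifies $R(X)$ with $R(X')$, and so it is an
isomorphism from $Y(X)$ to $Y(X')$. Now apply the last sentence of Theorem
\ref{T:main}.
\end{proof}

\begin{cor}\label{C:grassmannian}
Let $X$ be a Schubert variety of positive dimension in $\mathcal{G}/\mathcal{P}$,
where $\mathcal{P}$ is a maximal parabolic subgroup of a Kac-Moody group
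$\mathcal{G}$. Then every projective variety derived equivalent to $X$ is
isomorphic to $X$, and the autoequivalence group of $\Perf(X)$ is
$\Z\times(\Pic(X)\rtimes\Aut(X))$.
\end{cor}
\begin{proof}
Here $S(w)\setminus J$ has one element and contains the nonempty set $D_R(w)$. Thus
$J=J(w)$, and Theorem \ref{T:reconstruct} applies.
\end{proof}

The remaining examples use standard flops. Suppose that smooth projective
varieties $X$ and $X'$ contain $\mbP^1$-bundles over the same smooth base, with normal
bundles restricting to $\mcO(-1)^{\oplus 2}$ on the fibres. Suppose also that
blowing up these subvarieties gives the same variety, with exceptional divisor the
fibre product of the two bundles. Then $X$ and $X'$ are derived equivalent; see
\cite[Theorem 3.6]{BO95} and \cite[Theorem 1]{BFR}.

\begin{example}\label{Ex:partial}
Let $E_\bullet$ be the standard flag in $\C^5$, and let $V_i$ denote a subspace of
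dimension $i$. First take $w=s_4s_1s_3s_2$. Then
\begin{align*}
X^{\{s_1\}}(w,A_4)&=\{V_2\subset V_3\subset V_4 : E_2\subset V_3,\ E_3\subset V_4\},\\
X^{\{s_3\}}(w,A_4)&=\{V_1\subset V_2\subset V_4 : V_1\subset E_2,\ E_3\subset V_4\}
\end{align*}
are $\mbP^2$-bundles over $\Sigma_1$ and $\mbP^1\times\mbP^1$ respectively. In both, the
locus $V_2=E_2$ is a $\mbP^1$-bundle over the line of choices of $V_4$. The normal
bundles are $\Hom(E_2,V_3/E_2)$ and $\Hom(E_2/V_1,V_4/E_2)$, and both blow-ups are
$X(w,A_4)$. So the two fourfolds are derived equivalent. The extremal rays of their
nef cones correspond to the maps remembering a single $V_i$. The images of these
maps have dimensions $4,2,1$ for the first variety and $1,4,1$ for the second, so
the varieties are not isomorphic.

Next take $w=s_2s_1s_4s_3s_2$, for which $J(w)=\{s_1,s_3,s_4\}$. Then
\begin{align*}
X^{\{s_3,s_4\}}(w,A_4)&=\{V_1\subset V_2: V_1\subset E_3\},\\
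X^{\{s_1,s_3\}}(w,A_4)&=\{V_2\subset V_4: E_3\subset V_4\}
\end{align*}
are a $\mbP^3$-bundle over $\mbP^2$ and a $\Gr(2,4)$-bundle over $\mbP^1$. The loci
$V_2\subset E_3$ are $\mbP^1$-bundles over $\Gr(2,E_3)$, with normal bundles
$\Hom(V_2/V_1,\C^5/E_3)$ and $\Hom(V_2,V_4/E_3)$. Both blow-ups are
$X^{\{s_3\}}(w,A_4)$, so the two fivefolds are derived equivalent. The dimensions
attached to the extremal rays are now $2,5$ and $5,1$, so again the varieties are not
isomorphic.
\end{example}

\begin{example}
The hypothesis of Theorem \ref{T:reconstruct} cannot be dropped, even if
$J=\emptyset$. In $X=X(s_2s_1s_3,A_3)\iso\Sigma_1\times_{\mbP^1}\Sigma_1$, the curve
$C_{s_2}$ has normal bundle $\mcO(-1)^{\oplus2}$. Its flop is the blow-up of $\mbP^3$ at
two points. This threefold has no nonconstant map to $\mbP^1$, so it is derived
equivalent but not isomorphic to $X$.
\end{example}

\subsection{Outline of paper}
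Section \ref{S:curves} collects facts about divisors and curves on Schubert
varieties. In Section \ref{S:anticanonical} we study anticanonical models, and prove
that (5) implies (2) in Theorem \ref{T:main}. In Section \ref{S:derived} we prove
that (3) implies (5), and deduce Theorem \ref{T:main} and Theorem
\ref{T:partial}(a). The remaining statements are proved in Subsection
\ref{SS:reconstruct}. We refer to \cite{Kumar} for Kac-Moody groups and to \cite{KM}
for singularities of pairs.

\section{Divisors and curves on Schubert varieties}\label{S:curves}

Let $X=X^J(w,A)$ and $n=\ell(w)=\dim X$. We write $h_s$ for the simple coroots, and
fix an integral weight $\rho$ with $\rho(h_s)=1$ for all $s$. We use the following
standard facts. Unless another source is given, they can be found in
\cite[Chapters VII and VIII]{Kumar}.

\begin{enumerate}[(S1)]
\item $X$ is normal and Cohen-Macaulay \cite[Theorem 8.2.2]{Kumar}. The Borel subgroup
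acts through a connected solvable linear algebraic group $B\subseteq\Aut(X)$. The
$B$-orbits are the Schubert cells. They are affine spaces, and the unipotent radical
of $B$ is transitive on each of them. The complement of the open cell $X^\circ$ is the
union of the Schubert divisors. Every nonempty closed $B$-stable subset contains the
base point $o$, and the $B$-stable irreducible curves are the $C_s$ with
$s\in S(w)\setminus J$.

\item For $J\subseteq I\subseteq S(w)$, the projection $\pi_I:X\arr\mcX^I$ contracts $C_s$
if and only if $s\in I$. If $I\subseteq J(w)$, then $\pi_I$ is birational onto
$X^I(w,A)$ and identifies the open cells. Otherwise its image has dimension less than
$n$.

\item A dominant integral weight $\lambda$ with $\lambda(h_s)=0$ for $s\in J$ defines a
globally generated line bundle $\mcL(\lambda)$ on $X$, of degree $\lambda(h_s)$ on $C_s$.
It is ample if all these degrees are positive. It has a section $\theta_\lambda$ with
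no zeros on $X^\circ$. These bundles are additive in $\lambda$ and compatible with the
projections.

\item A reduced word for $w$ gives a Bott-Samelson resolution $Z\arr X(w,A)\arr X$,
which is an isomorphism over $X^\circ$. The complement of $X^\circ$ in $Z$ is a simple
normal crossing divisor $\partial Z=Z_1+\cdots+Z_n$, and $Z_1\cap\cdots\cap Z_n$ is a
point $z$ over $o$. We have $\omega_Z^{-1}\iso\mcO(\partial Z)\otimes\mcL(\rho)$
\cite[Proposition 8.1.2]{Kumar}, and the divisor of $\theta_\rho$ on $Z$ is
$\sum a_iZ_i$ with all $a_i\geq 1$ \cite[Lemma]{AS}.

\item The classes of the Schubert subvarieties form a basis of the Chow group
$\Ch_*(X)$, and the effective classes are their nonnegative integer combinations
\cite{Hirschowitz,FMSS}.
\end{enumerate}

By (S3) and (S5), the Picard number of $X$ is $|S(w)\setminus J|$, and its nef cone is
spanned by the $\mcL(\lambda)$ with $\lambda$ fundamental. We also need the degeneration
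argument behind (S5), which is due to Hirschowitz.

\begin{lemma}\label{L:degenerate}
Let $B$ act on a projective variety $V$, and let $C\subseteq V$ be an irreducible
curve. Then the closure of $B\cdot[C]$ in the Hilbert scheme of $V$ contains a point
$[D]$ such that the irreducible components of $D$ are $B$-stable, and the $1$-cycle of
$D$ is numerically equivalent to $C$.
\end{lemma}
\begin{proof}
Take a fixed point $[D]$, which exists by Borel's fixed point theorem. The components of
$D$ are stable because $B$ is connected. The degree of a line bundle is constant in a
connected flat family of curves.
\end{proof}

\begin{lemma}\label{L:contraction}
Every birational morphism $g$ from $X$ to a normal projective variety is, up to an
isomorphism of the target, a projection $\pi_I:X\arr X^I(w,A)$ with
$J\subseteq I\subseteq J(w)$.
\end{lemma}
\begin{proof}
Let $I$ be the union of $J$ and the set of $s$ for which $g$ contracts $C_s$. An
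irreducible curve has class $\sum c_s[C_s]$ with $c_s\geq0$. Intersecting with the
pullback of an ample class shows that $g$ contracts the curve if and only if $c_s=0$ for
all $s\notin I$. The same holds for $\pi_I$, so the two maps contract the same curves. In
particular $\pi_I$ is generically finite, and $I\subseteq J(w)$ by (S2). Both maps are now
birational with normal targets, and the rigidity lemma identifies them.
\end{proof}

\begin{lemma}\label{L:full}
If $X^J(w,A)$ is isomorphic to a Schubert variety in a full flag variety, then
$J=\emptyset$.
\end{lemma}
\begin{proof}
Suppose that $J\neq\emptyset$. In a reduced word for $w$, let $s$ be the last letter
belonging to $J$. Since $s\notin D_R(w)$, some later letter $t$ does not commute with $s$,
and $t\notin J$. Then $st$ indexes a Schubert surface $T\subseteq X$ whose only Schubert
curve is $C_t$. Hence $H\cap[T]$ is a multiple of $[C_t]$ for every ample class $H$.

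In a full flag variety, each Schubert surface $T'$ is a Hirzebruch surface, and its two
Schubert curves span its effective cone. So if $H'$ is ample, then $H'\cap[T']$ involves
two Schubert curves with positive coefficients. This is a contradiction, because an
isomorphism preserves the Schubert basis by (S5), as observed in \cite{RS}.
\end{proof}

\section{Cartan equivalence and anticanonical models}\label{S:anticanonical}

The goal of this section is the implication from (5) to (2) in Theorem \ref{T:main}. We
prove a more general statement, in which only one of the two varieties lies in a full flag
variety. We will see that $Y(X)$ is birational to $X$ for every Schubert variety $X$.

\begin{prop}\label{P:lift}
Let $X=X(w,A)$ and $X'=X^{J'}(w',A')$. For every isomorphism $Y(X)\arr Y(X')$, the induced
birational map $X\dashrightarrow X'$ is a morphism.
\end{prop}

We begin with some notation. Let $V$ be a normal projective variety with function field
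$\C(V)$. A nonzero rational section $\tau$ of $\mcO_V(-mK_V)$ is an element of
$(\bigwedge^{\dim V}\operatorname{Der}_\C\C(V))^{\otimes m}$. It therefore has an order
$\ord_E(\tau)$ along every prime divisor $E$ over $V$. The degree $m$ part $R_m(V)$ of $R(V)$
is defined by the conditions $\ord_E(\tau)\geq0$ for the prime divisors $E$ on $V$ itself.
The discrepancy of $E$ with respect to the pair $(V,\frac1m\divi_V\tau)$ is
$-\ord_E(\tau)/m$. Hence \cite[Corollary 2.31]{KM} has the following consequence.
\begin{enumerate}
\item[($*$)] If $V$ is smooth, and $\divi_V\tau$ is effective with simple normal crossing
support and coefficients at most $m$ (respectively, less than $m$), then
$\ord_E(\tau)\leq m$ (respectively, $\ord_E(\tau)<m$) for all $E$ over $V$.
\end{enumerate}

Now let $X=X^J(w,A)$. For a dominant integral weight $\lambda$, put
\[
M(\lambda):=\theta_\lambda^{-1}H^0(Z,\mcL(\lambda))\subseteq\C[X^\circ].
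\]
By normality, we get the same space from sections on $X(w,A)$, or from sections on $X$ when
$\mcL(\lambda)$ is defined there. The units of $\C[X^\circ]$ are constant, so $\theta_\lambda$
is unique up to a scalar and $M(\lambda)M(\mu)\subseteq M(\lambda+\mu)$. By (S4), there is an
anticanonical section $\eta$ with
\begin{equation}\label{E:eta}
\divi_Z\eta=\partial Z+\divi_Z\theta_\rho=\sum_i(1+a_i)Z_i .
\end{equation}
For a Schubert divisor $D\subset X$ with strict transform $Z_i$, write $a_D:=a_i$. Then
\begin{equation}\label{E:Rm}
R_m(X)=\{f\eta^m: f\in\C[X^\circ],\ \ord_Df\geq-m(1+a_D)\text{ for all Schubert divisors }D\}.
\end{equation}
Define
\[
\Lambda(X):=\{f\in\C[X^\circ]:\ord_Df\geq-a_D\text{ for all Schubert divisors }D\}.
\]
We have $M(\rho)\subseteq\Lambda(X)$, with equality if $J=\emptyset$. The next lemma recovers
this space from the anticanonical ring.

\begin{lemma}\label{L:rounding}
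Up to a scalar, $\eta$ is the only $B$-eigenvector in $R_1(X)$. Furthermore,
$\C[X^\circ]=\bigcup_m\eta^{-m}R_m(X)$, and
\[
\Lambda(X)=\{f\in\C[X^\circ]: f^{m+1}\eta^m\in R_m(X)\text{ for some }m\geq1\}.
\]
\end{lemma}
\begin{proof}
Up to a scalar, $\eta$ is the only anticanonical section without zeros on $X^\circ$, so it is an
eigenvector. Every eigenvector is invariant under the unipotent radical of $B$. If $f\eta$ is an
eigenvector, then $f$ is therefore invariant, and hence constant by (S1). The formula for
$\C[X^\circ]$ follows from \eqref{E:Rm}.

If $f^{m+1}\eta^m\in R_m(X)$, then $\ord_Df\geq-\frac{m}{m+1}(1+a_D)>-(1+a_D)$. Since $\ord_Df$ is
an integer, $f\in\Lambda(X)$. Conversely, if $m\geq a_D$ for all $D$, then
$(m+1)a_D\leq m(1+a_D)$, so $f^{m+1}\eta^m\in R_m(X)$ for every $f\in\Lambda(X)$.
\end{proof}

A birational map is a \textbf{birational contraction} if its inverse contracts no divisor. If $Y$
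is klt, let $\mcF(Y)$ be the set of exceptional prime divisors over $Y$ with discrepancy at most
$0$. This set is finite \cite[Proposition 2.36]{KM}. We also recall that a $\Q$-factorial projective
variety $V$ is a Mori dream space if $-(K_V+\Theta)$ is nef and big for some klt pair $(V,\Theta)$.
Indeed, by Kodaira's lemma we can perturb $\Theta$ to make this class ample, and then
\cite[Corollary 1.3.2]{BCHM} applies.

\begin{lemma}\label{L:model}
The ring $R(X)$ is finitely generated, $Y:=Y(X)$ is a klt Fano variety, $X\dashrightarrow Y$ is a
birational contraction, and $R(X)=R(Y)$. Every prime divisor of $X$ that is exceptional over $Y$
belongs to $\mcF(Y)$.
\end{lemma}
\begin{proof}
We use the boundary divisor of Anderson and Stapledon \cite{AS}. Fix $m>\max a_i$, choose a general
$f\in M((m+1)\rho)$, and let $H$ be the divisor of $f\theta_\rho^{m+1}$ on $Z$. The section
$\tau=f\eta^m$ has
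\[
\divi_Z\tau=H+\sum_i(m-a_i)Z_i .
\]
By Bertini's theorem and ($*$), we have $\ord_E(\tau)<m$ for all $E$. Thus
$\Theta:=\frac1m\divi_X\tau$ is effective, $(X,\Theta)$ is klt, and $K_X+\Theta\sim_\Q0$. The support of
$\Theta$ contains all the Schubert divisors. By (S3), there is an effective ample Cartier divisor $H_0$
supported on them. For small rational $\epsilon>0$, the divisor $\Theta-\epsilon H_0$ is effective, the
pair $(X,\Theta-\epsilon H_0)$ is klt, and $-(K_X+\Theta-\epsilon H_0)$ is ample. In particular $-K_X$ is
big.

By \cite[Corollary 1.4.3]{BCHM}, $X$ has a small projective $\Q$-factorialization. It has the same
anticanonical ring as $X$, and it is a Mori dream space. By \cite[Proposition 1.11]{HK}, the minimal
model program for the big divisor $-K$ ends with a model on which $-K$ is semiample. The associated
ample model is $Y$. This gives finite generation, and shows that $X\dashrightarrow Y$ is a birational
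contraction, that $-K_Y$ is $\Q$-Cartier and ample, and that $R(X)=R(Y)$. The pair
$(Y,\frac1m\divi_Y\tau)$ is klt, so $Y$ is klt.

Finally, let $E$ be a prime divisor on $X$. For a sufficiently divisible $k$, choose $\tau'\in R_k(Y)$
generating $\mcO_Y(-kK_Y)$ at the generic point of the centre of $E$. The discrepancy of $E$ over $Y$ is
$-\ord_E(\tau')/k$. It is at most $0$ because $\tau'\in R_k(X)$.
\end{proof}

Since $Y$ is Fano, $\Aut^0(Y)$ is a connected linear algebraic group. Such a group is generated by
divisible subgroups, so it acts trivially on any finite set. The action of $B$ on $R(X)$ makes $B$ a
subgroup of $\Aut^0(Y)$.

\begin{lemma}\label{L:aut}
Every element of $\Aut^0(Y(X))$ induces an automorphism of $X$.
\end{lemma}
\begin{proof}
The group $G=\Aut^0(Y)$ permutes the prime divisors on $Y$, and fixes each element of the finite set
$\mcF(Y)$. By Lemma \ref{L:model} it permutes the prime divisors on $X$, so it acts on $X$ by
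isomorphisms in codimension one. It therefore acts on the monoid of effective divisor classes. By (S5)
this monoid is free on the Schubert divisors. So $G$ permutes their classes, and hence fixes them. A map
that is an isomorphism in codimension one and preserves an ample class is an automorphism.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:lift}]
Use the given isomorphism to identify $Y(X)$ and $Y(X')$ with one variety $Y$. This identifies the
function fields, and $R(X)=R(Y)=R(X')$. We put primes on all objects attached to $X'$. The groups $B$ and
$B'$ are connected solvable subgroups of $G=\Aut^0(Y)$, and $G$ acts by automorphisms on both $X$ and $X'$
by Lemma \ref{L:aut}. Changing the identification by an element of $G$ does not affect the claim, so we may
assume that $B$ and $B'$ lie in the same Borel subgroup of $G$.

This Borel subgroup has an eigenvector in $R_1(Y)$. By Lemma \ref{L:rounding}, we can scale $\eta'$ so that
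$\eta=\eta'$. The same lemma then gives $X^\circ=(X')^\circ$ and
\begin{equation}\label{E:inclusion}
M'(\rho')\subseteq\Lambda(X')=\Lambda(X)=M(\rho).
\end{equation}

Choose an integral weight $\lambda$ for $A'$ that takes the value $0$ on the simple coroots indexed by $J'$
and the value $1$ on the others. Then $\mcL(\lambda)$ is ample on $X'$, and $\rho'-\lambda$ is dominant. Let
$f_1\in M'(\lambda)$ and $f_2\in M'(\rho'-\lambda)$ be general, and let $H_1$ and $H_2$ be the divisors of the
corresponding sections on $Z'$. Put $\tau=f_1f_2\eta$. By \eqref{E:eta},
\[
\divi_{Z'}\tau=\partial Z'+H_1+H_2 .
\]
This is a reduced simple normal crossing divisor by Bertini's theorem, so ($*$) gives
\begin{equation}\label{E:lc}
\ord_E(\tau)\leq1\quad\text{for all }E.
\end{equation}
On the other hand, \eqref{E:inclusion} shows that $f_1f_2\theta_\rho$ is a regular section of $\mcL(\rho)$ on
$X$. Let $H$ be its divisor. Then $\divi_Z\tau$ is the sum of $\partial Z$ and the pullback of $H$. If
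$o\in H$, then $\divi_Z\tau$ has multiplicity at least $n+1$ at $z$. The order of $\tau$ along the divisor
obtained by blowing up $z$ is then at least $(n+1)-(n-1)=2$, which contradicts \eqref{E:lc}. Hence
$o\notin H$.

We claim that $f/f_1$ is regular at $o\in X$ for every $f\in M'(\lambda)$. As $X$ is normal, it is enough to
check this along each prime divisor $D$ through $o$. If $D$ is a Schubert divisor, then
$\ord_Df\geq\ord_Df_1$ because $f_1$ is general. Otherwise $D$ meets $X^\circ$, where $f$, $f_1$, and $f_2$ are
regular. Since $D\not\subseteq H$, the function $f_1$ does not vanish along $D$. This proves the claim. It
follows that the rational map $\psi:X\dashrightarrow\mbP(M'(\lambda)^*)$ is defined at $o$.

The group $B$ acts on $X'$ and preserves $X^\circ$, so it fixes each Schubert divisor of $X'$. The space
$M'(\lambda)\subseteq\C[X^\circ]$ is defined by bounds on the poles along these divisors, so it is $B$-stable.
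Thus the indeterminacy locus of $\psi$ is closed, is $B$-stable, and avoids $o$. By (S1) it is empty. Finally,
$M'(\lambda)$ defines a finite morphism from $X'$ onto $\psi(X)$, so $X'$ is the normalization of $\psi(X)$ in
the common function field. Since $X$ is normal, $\psi$ factors through $X'$.
\end{proof}

Lemma \ref{L:model} also gives the finiteness needed for Theorem \ref{T:partial}.

\begin{cor}\label{C:finite}
Up to isomorphism, only finitely many Schubert varieties $X^J(w,A)$ have a given anticanonical model $Y$.
\end{cor}
\begin{proof}
By \cite[Corollary 1.4.3]{BCHM}, there is a projective birational morphism $\widehat Y\arr Y$ from a
$\Q$-factorial variety whose exceptional divisors are exactly the elements of $\mcF(Y)$. The pullback of $K_Y$ is
$K_{\widehat Y}+\Theta$, where $\Theta\geq0$ and $(\widehat Y,\Theta)$ is klt. So $\widehat Y$ is a Mori dream space,
and has finitely many birational contractions to normal projective varieties \cite[Proposition 1.11]{HK}. By Lemma
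\ref{L:model}, each Schubert variety with anticanonical model $Y$ is the target of one of them.
\end{proof}

\section{The derived category of Schubert varieties}\label{S:derived}

The implication from (3) to (5) in Theorem \ref{T:main} holds in all partial flag varieties.

\begin{prop}\label{P:ring}
If $X=X^J(w,A)$ and $X'=X^{J'}(w',A')$ are derived equivalent, then $\dim X=\dim X'$, and $R(X)\iso R(X')$ as graded
$\C$-algebras.
\end{prop}

For smooth projective varieties, the invariance of the canonical and anticanonical rings is due to Orlov
\cite{Orlov03} (see also \cite[Section 6.1]{Huybrechts}). We follow his approach through kernels, with the dualizing
complex in place of the Serre functor, in the spirit of \cite{Ballard}. In this section, all pullbacks, pushforwards,
and tensor products of complexes are derived.

We first recall the general facts that we need. For a projective variety $V$, let $D(V)$ be the unbounded derived
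category of quasi-coherent sheaves, $\omega_V^\bullet$ the dualizing complex, and $\delta:V\arr V\times V$ the
diagonal. An object $F\in D^b(V)$ is perfect if and only if $\RHom(F,G)$ is bounded for all $G\in D^b(V)$
\cite[Proposition 1.11]{Orlov06}. An object $G\in D(V)$ lies in $D^b(V)$ if and only if $\RHom(F,G)$ has
finite-dimensional total cohomology for all perfect $F$. To see the latter, push $G$ forward to a projective space and
use Beilinson's resolution of the diagonal.

Let $X$ and $X'$ be projective varieties with $\dim X\geq1$, and let $p$ and $q$ be the projections from $X\times X'$.
By the first criterion, an equivalence $D^b(X)\arr D^b(X')$ restricts to perfect complexes. By Lunts and Orlov
\cite[Corollary 9.13]{LO}, every $\C$-linear exact equivalence $\Perf(X)\arr\Perf(X')$ is the restriction of a fully
faithful functor
\[
\Phi=q_*(P\otimes p^*(-)):D(X)\arr D(X'),\qquad P\in D^b(X\times X').
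\]
This functor preserves direct sums and its image contains the perfect complexes, so it is an equivalence. By the second
criterion, it identifies $D^b(X)$ with $D^b(X')$. Write $\circ$ for convolution of kernels, in the same order as
composition of functors. By derived Morita theory (\cite[Theorem 8.9]{Toen}, \cite[Theorem 1.2]{BFN}), there is a kernel
$Q\in D(X'\times X)$ for $\Phi^{-1}$ with $Q\circ P\iso\delta_*\mcO_X$ and $P\circ Q\iso\delta_*\mcO_{X'}$. It lies in
$D^b(X'\times X)$ by the second criterion, which can be tested on exterior products of perfect complexes. The functor
\[
\Ad:D(X\times X)\arr D(X'\times X'),\qquad K\mapsto P\circ K\circ Q,
\]
is an equivalence of monoidal categories. We keep this notation for the rest of the paper.

\begin{lemma}\label{L:serre}
We have $\Ad(\delta_*\omega_X^\bullet)\iso\delta_*\omega_{X'}^\bullet$. Consequently
$P\otimes p^*\omega_X^\bullet\iso P\otimes q^*\omega_{X'}^\bullet$.
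\end{lemma}
\begin{proof}
For $K\in D(V\times V)$, put $\Tr(K):=H^0(V,\delta^*K)$. Grothendieck duality \cite{Neeman} gives natural isomorphisms
\[
\Hom(K,\delta_*\omega_V^\bullet)\iso\Hom(\delta^*K,\omega_V^\bullet)\iso\Tr(K)^* .
\]
Let $F\in D(X'\times X)$, with transpose $F^t\in D(X\times X')$. By base change, both $\Tr(P\circ F)$ and $\Tr(F\circ P)$
are naturally isomorphic to $H^0(X\times X',P\otimes F^t)$. Hence $\Tr(\Ad K)\iso\Tr(K\circ Q\circ P)\iso\Tr(K)$, naturally
in $K$. The first statement now follows from Yoneda's lemma. Convolving it with $P$ on the right gives the second.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:ring}]
Let $n=\dim X$ and $n'=\dim X'$. Put $\Omega=\delta_*\omega_X$ and $\Omega'=\delta_*\omega_{X'}$. Both varieties are
Cohen-Macaulay, so Lemma \ref{L:serre} says that $\Ad(\Omega)\iso\Omega'[n'-n]$. Therefore
\[
\Hom(\Omega',\delta_*\mcO_{X'}[n-n'])\iso\Hom(\Omega,\delta_*\mcO_X)=R_1(X)\neq0 .
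\]
Sheaves have no negative Ext groups, so $n\geq n'$. By symmetry $n=n'$, and $\Ad(\Omega)\iso\Omega'$.

The convolution power $\Omega^{\circ m}$ is the pushforward of the $m$th derived tensor power of $\omega_X$. It may be
unbounded, but it lives in degrees at most $0$, and its cohomology in degree $0$ is the ordinary tensor power
$\omega_X^{\otimes m}$. As $X$ is normal,
\[
\Hom(\Omega^{\circ m},\delta_*\mcO_X)=\Hom_{\mcO_X}(\omega_X^{\otimes m},\mcO_X)=R_m(X).
\]
Under these identifications, convolution of morphisms is the product in $R(X)$. The same holds for $X'$, so the monoidal
equivalence $\Ad$ induces an isomorphism $R(X)\iso R(X')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Conditions (1) and (2) are equivalent by \cite{RS}, and (2) clearly implies (3) and (4). By Proposition \ref{P:ring}, (3)
implies (5). Since $X$ and $X'$ are normal, an isomorphism of smooth loci identifies $R(X)$ with $R(X')$. The same
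birational map is therefore an isomorphism $Y(X)\arr Y(X')$, and (4) implies (5). Finally, given an isomorphism
$Y(X)\arr Y(X')$, Proposition \ref{P:lift} shows that the induced map $X\dashrightarrow X'$ and its inverse are both morphisms.
This proves (2) and the last assertion of the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:partial}(a)]
Propositions \ref{P:ring} and \ref{P:lift} give a birational morphism $X\arr X'$. By Lemma \ref{L:contraction},
$X'\iso X^I(w,A)$ for some $I\subseteq J(w)$. For a Schubert variety $V$, the dimension of
$K_0(D^b(V))\otimes\Q\iso\Ch_*(V)\otimes\Q$ is the number of Schubert cells. If $I\neq\emptyset$, then $X^I(w,A)$ has fewer
cells than $X(w,A)$. So $I=\emptyset$ and $X\iso X'$. Lemma \ref{L:full} gives $J'=\emptyset$, and Theorem \ref{T:main} gives the
Cartan equivalence.
\end{proof}

\subsection{Reconstructing a Schubert variety from its derived category}\label{SS:reconstruct}

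In this subsection $X=X^J(w,A)$, while $X'$ is any projective variety, and $\Phi$, $P$, and $Q$ are as above. Let
$\Gamma\subseteq X\times X'$ be the support of $P$, with its reduced structure. For a closed point $y\in X'$, put
$\Gamma_y:=\{x\in X:(x,y)\in\Gamma\}$. We will prove the following.

\begin{prop}\label{P:fibres}
Let $N$ be the set of $s\in S(w)\setminus J$ for which $C_s$ is $K$-trivial. Then $J\cup N\subseteq J(w)$, and
$\pi_{J\cup N}(\Gamma_y)$ is a single point for every $y\in X'$.
\end{prop}

\begin{lemma}\label{L:support}
If $F\in D^b(X')$ has finite support, then $\Supp\Phi^{-1}(F)=\bigcup_{y\in\Supp F}\Gamma_y$. The fibres of both projections
from $\Gamma$ are nonempty and connected.
\end{lemma}
\begin{proof}
The object $\Phi(\mcO_x)$ is the derived restriction of $P$ to $\{x\}\times X'$. By Nakayama's lemma, its support is
$\{y:(x,y)\in\Gamma\}$. For two bounded coherent complexes, one of which has finite support, $\RHom$ is nonzero exactly when the
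supports meet. The formula now follows from
\[
\RHom(\Phi^{-1}(F),\mcO_x)\iso\RHom(F,\Phi(\mcO_x)).
\]
In particular, the fibres of the projections are the supports of the objects $\Phi(\mcO_x)$ and $\Phi^{-1}(\mcO_y)$. These objects
have endomorphism ring $\C$, so their supports are nonempty and connected.
\end{proof}

The next lemma adapts Kawamata's comparison of canonical bundles on the support of a kernel \cite{Kawamata} to the case where
$\omega_X$ is not invertible.

\begin{lemma}\label{L:trivial}
If $C_s\subseteq\Gamma_y$ for some $y$, then $C_s$ is $K$-trivial.
\end{lemma}
\begin{proof}
Let $F$ be a bounded above complex on $\mbP^1$ whose cohomology sheaves are coherent and not all torsion. Define $\tp(F)$ to be the
highest non-torsion cohomology sheaf, modulo its torsion. This is a nonzero vector bundle. On a smooth curve, a complex is the direct
sum of its shifted cohomology sheaves, and higher Tor sheaves are torsion. Hence $\tp(F\otimes F')\iso\tp(F)\otimes\tp(F')$.

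Restrict the second isomorphism of Lemma \ref{L:serre} to $C_s\times\{y\}$. This curve lies in $\Gamma$, so the derived restriction of
$P$ is nonzero at its generic point. Let $T$ be the top of this restriction. The top of the restriction of $p^*\omega_X^\bullet$ is
$U:=(\omega_X|_{C_s})/\text{torsion}$. The restriction of $q^*\omega_{X'}^\bullet$ is nonzero and is pulled back from a point, so its top
is a trivial bundle of some rank $r\geq1$. We obtain
\[
T\otimes U\iso T^{\oplus r}.
\]
Split $T$ and $U$ into line bundles. Comparing the largest degrees on the two sides, and then the smallest degrees, shows that every
summand of $U$ has degree $0$.
\end{proof}

We now move curves in the fibres of $\Gamma$ by the Borel subgroup. The idea of transporting a family of automorphisms through an
equivalence comes from Rouquier's work \cite{Rouquier}.

\begin{lemma}\label{L:move}
Let $C\subseteq\Gamma_y$ be an irreducible curve. If $[D]$ lies in the closure of $B\cdot[C]$ in the Hilbert scheme of $X$, then the support
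of $D$ is contained in $\Gamma_{y'}$ for some $y'\in X'$.
\end{lemma}
\begin{proof}
Let $F$ be a perfect complex on $X'$ with support $\{y\}$, such as the Koszul complex of hyperplane sections cutting out $y$. Then
$E=\Phi^{-1}(F)$ is perfect, and has support $\Gamma_y$. Let $a:B\times X\arr X$ send $(b,x)$ to $b^{-1}x$. Using the projections from
$B\times X\times X'$, define
\[
\mathcal{E}:=(\mathrm{pr}_{13})_*\left(\mathrm{pr}_{12}^*a^*E\otimes\mathrm{pr}_{23}^*P\right).
\]
Because $E$ is perfect, this is a bounded coherent complex on $B\times X'$. By base change, its derived restriction to $\{b\}\times X'$ is
$\Phi(b_*E)$. The support of $\mathcal{E}$ is proper over $B$, and its fibre over the identity is $\{y\}$. Hence $\Phi(b_*E)$ has finite support
for all $b$ in a dense open subset of $B$. For such $b$, Lemma \ref{L:support} shows that $b\Gamma_y=\Supp(b_*E)$ is a finite union of sets
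$\Gamma_{y'}$. One of them contains the irreducible curve $bC$.

The pairs $([D],y')$ for which $D\times\{y'\}$ is a subscheme of $\Gamma$ form a closed subset of the product of the Hilbert scheme with $X'$. Its
image in the Hilbert scheme is closed, because $X'$ is projective. This image contains a dense subset of $B\cdot[C]$, and therefore contains the
closure.
\end{proof}

\begin{lemma}\label{L:descent}
If $s\in D_R(w)$, then $C_s$ is not $K$-trivial.
\end{lemma}
\begin{proof}
The section $\eta:\omega_X\arr\mcO_X$ identifies $\omega_X$ with a $B$-stable ideal sheaf, whose zero set is $X\setminus X^\circ$ by \eqref{E:eta}. Let
$\mu:V\arr X$ be the blow-up of this ideal, and let $E$ be the effective Cartier divisor that the ideal defines on $V$. Then $B$ acts on $V$, the
support of $E$ is $\mu^{-1}(X\setminus X^\circ)$, and $\mcO_V(-E)$ is a $\mu$-ample quotient of the ordinary pullback of $\omega_X$.

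Put $\pi=\pi_{J\cup\{s\}}$. By (S2), the image of $\pi$ has dimension less than $\dim X$. So $\pi$ contracts an irreducible projective curve that meets
$X^\circ$. This curve cannot lie inside the affine variety $X^\circ$, so its strict transform $C\subseteq V$ satisfies $E\cdot C>0$. Apply Lemma
\ref{L:degenerate} to $C$. We obtain a $B$-stable irreducible curve $C'$ that is contracted by $\pi\circ\mu$ and has $E\cdot C'>0$. Since $-E$ is
$\mu$-ample, $\mu(C')$ is a curve. It is $B$-stable and contracted by $\pi$, so it equals $C_s$.

On the normalization of $C'$, the line bundle $\mcO_V(-E)$ has negative degree, and it is a quotient of the pullback of
$(\omega_X|_{C_s})/\text{torsion}$. A trivial bundle has no such quotient.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:fibres}]
The inclusion $J\cup N\subseteq J(w)$ is Lemma \ref{L:descent}. Put $\pi=\pi_{J\cup N}$, and suppose that $\pi(\Gamma_y)$ is not a point. It is nonempty and
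connected by Lemma \ref{L:support}, so $\Gamma_y$ contains an irreducible curve $C$ that $\pi$ does not contract. Let $D$ be a degeneration of $C$ as in Lemma
\ref{L:degenerate}. Some component $C_s$ of $D$ is not contracted by $\pi$, so $s\notin N$. By Lemma \ref{L:move}, $C_s$ lies in some $\Gamma_{y'}$. Then $s\in N$
by Lemma \ref{L:trivial}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:reconstruct}]
If $J=J(w)$, then $N=\emptyset$ by Lemma \ref{L:descent}. This proves the last sentence. Now assume that $N=\emptyset$. By Proposition \ref{P:fibres}, each object
$\Phi^{-1}(\mcO_y)$ is supported at one point. The rest of the argument is standard in the smooth case \cite[Lemma 4.5 and Corollary 5.23]{Huybrechts}, and we check
that it does not need smoothness.

Between any two nonzero modules of finite length over a local ring, there is a nonzero map factoring through the residue field. The object $\Phi^{-1}(\mcO_y)$ has no
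negative self-extensions, so its highest and lowest cohomology sheaves lie in the same degree. Its endomorphism ring is $\C$, so it is a shift of the structure sheaf of
a point.

Let $r:X'\times X\arr X'$ be the projection, which is finite on $\Supp Q$. Every derived fibre of $r_*Q\in D^b(X')$ is one-dimensional. Taking minimal free resolutions
locally, we see that $r_*Q$ is a shifted line bundle. Hence $Q$ is a shifted sheaf. If $\Gamma'$ is the scheme-theoretic support of this sheaf, then $r_*\mcO_{\Gamma'}$ embeds,
as an $\mcO_{X'}$-algebra, in the endomorphisms of a line bundle. So $\Gamma'\arr X'$ is an isomorphism, and $\Gamma'$ is the graph of a morphism $g:X'\arr X$. This gives
\[
\Phi^{-1}\iso g_*(L^{-1}\otimes-)[-k]
\]
for a line bundle $L$ and an integer $k$. In particular $g_*:D(X')\arr D(X)$ is an equivalence. Thus $g$ is injective on closed points, and hence finite. The left adjoint
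$g^*$ is inverse to $g_*$, so $\mcO_X\arr g_*\mcO_{X'}$ is an isomorphism. Therefore $g$ is an isomorphism, and $\Phi\iso L\otimes g^*(-)[k]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:partial}(b) and (c)]
Part (b) follows from Theorem \ref{T:reconstruct}. The finiteness in part (c) follows from Proposition \ref{P:ring} and Corollary \ref{C:finite}.

It remains to compare the varieties $X^{\min}$. Let $\pi:X\arr X^{\min}(w,A)$ be the projection. By Proposition \ref{P:fibres}, the image of $\Gamma$ in
$X^{\min}(w,A)\times X'$ maps bijectively and properly to $X'$. Since $X'$ is normal, Zariski's main theorem shows that this image is the graph of a morphism
$g:X'\arr X^{\min}(w,A)$. The fibre of $g$ over a point $v$ is the image in $X'$ of $\Gamma\cap(\pi^{-1}(v)\times X')$. It is nonempty and connected, by Lemma \ref{L:support}
and the connectedness of $\pi^{-1}(v)$. As $\dim X=\dim X'$ by Proposition \ref{P:ring}, the map $g$ is birational.

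By Lemma \ref{L:contraction}, $X^{\min}(w,A)\iso X^I(w',A')$ for some $I\subseteq J(w')$. Comparing Picard numbers gives
\[
|D_R(w)|=|S(w')\setminus I|\geq|D_R(w')| .
\]
The opposite inequality holds by symmetry, so $I=J(w')$.
\end{proof}

\end{document}
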